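\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage[top=3.5cm, bottom=3.5cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\h}{\mathrm{h}}
\newcommand{\he}{\mathrm{h}^{e}}
\newcommand{\Fol}{\mathop{\textup{F\o l}}\nolimits}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\numberwithin{equation}{section}

\title{The Soardi--Woess--Salvatori theorem beyond quasitransitive actions}
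\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tessera and Tointon showed that a compactly generated totally disconnected locally compact group acting properly and in a Lipschitz manner on an amenable graph of bounded degree must be amenable and unimodular. We upgrade this to an equivalence, valid for every locally compact group and under a weaker Lipschitz condition: the graph is amenable if and only if the group is amenable and unimodular and the weighted quotient graph is amenable. We also find the optimal dependence of their theorem on the degree. We then ask what survives when the orbits are only assumed to be connected. Unimodularity does, but the rest of the theorem breaks up into a chain of seven conditions, which we show are all distinct. This answers three of the four questions posed by Tessera and Tointon, and partly answers the fourth.
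\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When a locally compact group acts properly on a connected, locally finite graph with finitely many orbits, amenability of the graph is equivalent to amenability and unimodularity of the group. This is due to Soardi and Woess \cite{soardi-woess} for one orbit and to Salvatori \cite{salvatori} in general; other proofs appear in \cite{blps,ly-per}. Tessera and Tointon \cite[Theorems 1.2 \& 1.4]{tt} showed that one implication persists for infinitely many orbits: if a compactly generated totally disconnected locally compact group has a proper \emph{Lipschitz} action on an amenable graph of bounded degree, then it is amenable and unimodular. They also observed that the converse implication fails for such actions. The first aim of this paper is to restore the equivalence, under weaker hypotheses. The second is to determine how far those hypotheses can be relaxed.

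We first fix some terminology. Graphs are non-empty and locally finite, but need not be connected. For a set $F$ of vertices of a graph $\Gamma$ we write $[F]_r$ for the set of vertices at distance at most $r$ from $F$. We write $\partial F=[F]_1\setminus F$, and $\partial_eF$ for the set of edges with exactly one endpoint in $F$. The vertex and edge \emph{Cheeger constants} are
\[
\h(\Gamma)=\inf_F\frac{|\partial F|}{|F|},\qquad\qquad\he(\Gamma)=\inf_F\frac{|\partial_eF|}{|F|},
\]
where $F$ ranges over non-empty finite sets. The graph is \emph{amenable} if $\h(\Gamma)=0$, and \emph{edge-amenable} if $\he(\Gamma)=0$. If the degrees are at most $k$ then $\h(\Gamma)\le\he(\Gamma)\le k\,\h(\Gamma)$.

Let $G$ be a locally compact group with left Haar measure $\mu$ and modular homomorphism $\Delta_G$, so that $\mu(Ag)=\Delta_G(g)\mu(A)$. It is \emph{geometrically amenable} if, given a compact set $K$ and $\eps>0$, some compact set $U$ of positive measure satisfies $\mu(UK)\le(1+\eps)\mu(U)$. This holds exactly when $G$ is amenable and unimodular \cite[Lemma 1.1]{tt}. An action of $G$ on $\Gamma$ by automorphisms is \emph{proper} if every vertex stabiliser $G_x$ is compact and open. If $S$ is a compact symmetric generating set and $C\in\N=\{1,2,\ldots\}$, the action is \emph{$C$-Lipschitz} with respect to $S$ if every orbit contains a vertex $x$ with $d(x,s\cdot x)\le C$ for all $s\in S$. It is \emph{Lipschitz} if this holds for some $S$ and $C$.

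We need much less than this. For a set $X$ of vertices, consider the subgroup
\[
B_X=\Big\{g\in G:\sup_{x\in X}d(x,g\cdot x)<\infty\Big\}.
\]
We call the action \emph{weakly Lipschitz} if $B_X$ is dense in $G$ for some set $X$ meeting every orbit. Lipschitz actions are weakly Lipschitz. The action of the $2$-adic integers on the disjoint union of the cycles $\Z/2^n\Z$ shows that the converse is false.

The \emph{quotient graph} $G\backslash\Gamma$ has the orbits as its vertices, two of them being adjacent if they contain adjacent vertices of $\Gamma$. If $G$ is unimodular then $\mu(G_x)$ is constant on each orbit, and we give the orbit of $x$ the weight $\vol(G\cdot x)=1/\mu(G_x)$. We then set
\[
\h(G\backslash\Gamma)=\inf_A\frac{\vol(\partial A)}{\vol(A)},
\]
where $A$ ranges over non-empty finite sets of orbits, and call $G\backslash\Gamma$ \emph{amenable} if this is zero. Our main result is the following.

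\begin{theorem}\label{thm:main}
Suppose $G$ is a locally compact group with a proper, weakly Lipschitz action on a graph $\Gamma$ of bounded degree. Then $\Gamma$ is amenable if and only if $G$ is amenable and unimodular and $G\backslash\Gamma$ is amenable.
\end{theorem}

A finite quotient is amenable, so this contains the Soardi--Woess--Salvatori theorem as well as the theorem of Tessera and Tointon. The implication from the graph to the group comes from the next result, which applies to every proper action.

\begin{theorem}\label{thm:local}
Suppose $G$ is a locally compact group acting properly on a graph $\Gamma$ of bounded degree, and let $X\subseteq\Gamma$. Suppose there are finite sets $F_n\subseteq\Gamma$ meeting $G\cdot X$ such that $|\partial F_n|/|F_n\cap G\cdot X|\to0$. Then the closure of $B_X$ is an amenable subgroup of $\ker\Delta_G$.
\end{theorem}

In particular, a Lipschitz condition is needed only on a positive proportion of a F\o lner sequence. The other ingredient of Theorem~\ref{thm:main} is the identity $\h(\Gamma)=\h(G\backslash\Gamma)$ for geometrically amenable $G$ (Proposition~\ref{prop:quotient}). This is an isoperimetric variant of work of Saloff-Coste and Woess \cite{sc-woess}, who used the quotient to compute norms of transition operators invariant under an amenable group. See \cite{polymerakis} for related results on Riemannian submersions.

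\begin{remark}
Theorem~\ref{thm:main} also covers actions that are not proper. Let $\Gamma$ be connected and of bounded degree, and let $G\le\Aut(\Gamma)$ be any subgroup with $B_X=G$ for some $X$ meeting every orbit. The closure $\overline G$ in $\Aut(\Gamma)$ has the same orbits, and its action is proper and weakly Lipschitz. So $\Gamma$ is amenable if and only if $\overline G$ is amenable and unimodular and $\overline G\backslash\Gamma$ is amenable.
\end{remark}

\begin{remark}
Boundedness of the displacements cannot be replaced by slow growth. Let $G$ act properly and transitively on a connected graph $\Lambda$, and let $I\subseteq\N$ be an infinite set with unbounded gaps. In the product of $\Lambda$ with the ray $\N$, keep the edges of $\Lambda\times\{n\}$ only for $n\in I$. This graph contains long paths of vertices of degree $2$, so it is amenable whatever $G$ is. On the other hand $g$ moves $(o,n)$ by at most $d(o,g\cdot o)+2\dist(n,I)$, and the last term can be made to grow as slowly as we please.
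\end{remark}

\subsection*{Dependence on the degree}
For $1$-Lipschitz actions no bound on the degree is needed \cite[Theorem 1.9]{tt}. The following theorem describes what happens for every Lipschitz constant.

\begin{theorem}\label{thm:degree}
Suppose $G$ is a totally disconnected locally compact group with a compact symmetric generating set $S$, and that $G$ is not geometrically amenable. Then there exists $c>0$ such that, for all $C\in\N$ and $k\ge2$, every graph $\Gamma$ of degree at most $k$ with a proper action of $G$ that is $C$-Lipschitz with respect to $S$ satisfies
\[
\h(\Gamma)\ge c\,k^{-\lfloor C/2\rfloor},\qquad\qquad\he(\Gamma)\ge c\,k^{-\lfloor(C-1)/2\rfloor}.
\]
For every $G$, $S$ and $C$, both bounds are attained up to a constant factor as $k\to\infty$. Without a bound on the degree, $G$ has a proper $C$-Lipschitz action on an amenable graph if and only if $C\ge2$, and on an edge-amenable graph if and only if $C\ge3$.
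\end{theorem}

\subsection*{Connected orbits and uniform non-amenability}
Another way to weaken the Lipschitz condition is to let the generating set depend on the orbit. Actions that satisfy this condition are called \emph{contingently Lipschitz} in \cite{tt}. The contingently $1$-Lipschitz actions are those in which every orbit induces a connected subgraph \cite[Lemma 4.2]{tt}, and the general case reduces to this one on joining all pairs of vertices at distance at most $C$. One half of the conclusion of Tessera and Tointon's theorem survives.

\begin{theorem}\label{thm:unimod}
Suppose $G$ is a non-unimodular locally compact group acting properly on a graph $\Gamma$ with connected orbits. Then $\he(\Gamma)\ge1$, and if $\Gamma$ has degree at most $k$ then $\h(\Gamma)\ge2/(k-1)$. In particular, a group with a proper contingently Lipschitz action on an amenable graph of bounded degree is unimodular.
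\end{theorem}

Both bounds are attained by the stabiliser of an end of the $3$-regular tree. The other half fails, because Osin \cite{osin} and Arzhantseva, Burillo, Lustig, Reeves, Short and Ventura \cite{ablrsv} found non-amenable groups whose Cayley graphs have arbitrarily small Cheeger constants. One can still hope for a version in which amenability is replaced by its uniform counterpart. For a compact symmetric generating set $S$ put
\[
\Fol_SG=\inf_U\frac{\mu(SU\setminus U)}{\mu(U)},\qquad\Fol^*_SG=\inf_U\frac{\mu(US\setminus U)}{\mu(U)},\qquad\Delta_S=\max_{s\in S}\Delta_G(s),
\]
where $U$ ranges over compact sets of positive measure. Let $\Fol G$ and $\Fol^*G$ be the infima of the first two quantities over $S$.

\begin{theorem}\label{thm:fol}
Suppose $G$ is a locally compact group with a compact symmetric generating set $S$. Then
\[
\max\Big\{\Delta_S,\ \frac{1+\Fol_SG}{\Delta_S}\Big\}\le1+\Fol^*_SG\le\Delta_S\,(1+\Fol_SG).
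\]
Hence $\Fol^*G=0$ if and only if there is a sequence $(S_n)$ of compact symmetric generating sets with both $\Fol_{S_n}G\to0$ and $\Delta_{S_n}\to1$. If $G$ is amenable and non-unimodular then $1+\Fol^*G=\inf\{\Delta_G(g):\Delta_G(g)>1\}$.
\end{theorem}

The last assertion refines \cite[Theorem 1.7]{tt}, which determines when this quantity equals $1$. The natural uniform Soardi--Woess--Salvatori theorem would say that the two conditions on $(S_n)$ can be checked separately, so that $\Fol^*G=0$ if and only if $\Fol G=0$ and $\Delta_G(G)$ is trivial or dense in $\R_+^*$. We show below that this is false.

\subsection*{The space of $G$-transitive graphs}
Let $G$ be compactly generated and totally disconnected, and let $\GG(G)$ be the set of connected graphs on which $G$ acts properly and transitively. This set is non-empty by a theorem of Abels \cite{ab}. Write $\overline{\GG(G)}$ for its closure among connected transitive graphs, where two graphs are close if they have isomorphic balls of large radius. Let $\h_G$ and $\he_G$ be the infima of $\h$ and $\he$ over $\GG(G)$, and let $\h_{G,k}$ be the infimum of $\h$ over the members of degree at most $k$. By \cite[Theorem 1.12]{tt} we have $\h_G=\Fol^*G$.

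\begin{theorem}\label{thm:chain}
For compactly generated totally disconnected locally compact groups $G$, each of the following conditions implies the next, and none of these implications can be reversed:
\begin{enumerate}
\item\label{c1} $G$ is amenable and unimodular;
\item\label{c2} $\overline{\GG(G)}$ contains an amenable graph;
\item\label{c3} $\h_{G,k}=0$ for some $k$;
\item\label{c4} $\he_G=0$;
\item\label{c5} $G$ is unimodular and $\Fol G=0$;
\item\label{c6} $\Fol^*G=0$;
\item\label{c7} $\Fol G=0$ and $\Delta_G(G)$ is trivial or dense in $\R_+^*$.
\end{enumerate}
The counterexamples to \eqref{c3}$\implies$\eqref{c2}, \eqref{c4}$\implies$\eqref{c3} and \eqref{c5}$\implies$\eqref{c4} may be taken to be discrete, torsion-free and generated by two elements.
\end{theorem}

Conditions \eqref{c3}, \eqref{c4} and \eqref{c6} say that $G$ acts properly with connected orbits on, respectively, an amenable graph of bounded degree, an edge-amenable graph, and an amenable graph (see Lemma~\ref{lem:orbits}). It was already known that \eqref{c2} does not imply \eqref{c1}, and that \eqref{c6} does not imply \eqref{c5}. The other four separations bear on the four questions of \cite{tt}.
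\begin{itemize}
\item Question 1.11 asks whether \eqref{c7} implies \eqref{c6}. It does not.
\item Question 1.14 asks whether \eqref{c6} can hold without \eqref{c3}. It can, even for discrete groups.
\item Question 1.15 asks whether \eqref{c3} implies \eqref{c2}. It does not.
\item Question 8.1 asks for a characterisation of the groups satisfying \eqref{c4}. We show that they are unimodular, and that they lie strictly between the two natural candidates \eqref{c3} and \eqref{c5}. We do not have a structural description of them.
\end{itemize}
The separation of \eqref{c4} from \eqref{c5} also shows that, for finitely generated groups, uniform non-amenability defined by vertex boundaries \cite{ablrsv} differs from uniform non-amenability defined by edge boundaries \cite{lpv}.

We prove Theorem~\ref{thm:local} in Section~\ref{sec:lip}, Theorem~\ref{thm:main} in Section~\ref{sec:quotient}, Theorem~\ref{thm:degree} in Section~\ref{sec:degree}, and Theorems~\ref{thm:unimod} and~\ref{thm:fol} in Section~\ref{sec:modular}. Sections~\ref{sec:groups} and~\ref{sec:chain} are devoted to Theorem~\ref{thm:chain}.

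\section{Weakly Lipschitz actions and geometric amenability}\label{sec:lip}

Following \cite{tt}, we pull a finite set $F\subseteq\Gamma$ back to the compact open set $G_{x\to F}=\{g\in G:g\cdot x\in F\}$. This is a union of left cosets of $G_x$, and
\begin{equation}\label{eq:pullback}
\mu(G_{x\to F})=|F\cap G\cdot x|\,\mu(G_x).
\end{equation}
In \cite{tt} one good orbit is selected by the pigeonhole principle. We instead add up the contributions of all orbits. Given a set $X$ of vertices lying in distinct orbits, define
\[
f_F=\sum_{x\in X}\frac{1_{G_{x\to F}}}{\mu(G_x)}\in L^1(G).
\]
The sum has finitely many non-zero terms, and $\|f_F\|_1=|F\cap G\cdot X|$. Write $R_gf(u)=f(ug)$, so that $\|R_gf\|_1=\Delta_G(g)^{-1}\|f\|_1$. Call a finite set $Z\subseteq\Gamma$ a \emph{$C$-separator} for $F$ if, whenever $y\in F$ and $y'\notin F$ satisfy $d(y,y')\le C$, at least one of $y,y'$ lies in $Z$.

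Theorem~\ref{thm:local} rests on three lemmas.

\begin{lemma}\label{lem:sep}
Let $E$ be the set of endpoints of the edges in $\partial_eF$. Then $[\partial F]_{\lfloor C/2\rfloor}$ and $[E]_{\lfloor(C-1)/2\rfloor}$ are both $C$-separators for $F$.
\end{lemma}

\begin{lemma}\label{lem:transfer}
Suppose $d(x,g\cdot x)\le C$ for all $x\in X$, and that $Z$ is a $C$-separator for $F$. Then
\[
\|R_gf_F-f_F\|_1\le\big(1+\Delta_G(g)^{-1}\big)|Z|.
\]
\end{lemma}

\begin{lemma}\label{lem:mean}
Suppose $G$ is a locally compact group with a compact open subgroup, and $B\subseteq G$. Suppose there are functions $f_n\ge0$ with $\|f_n\|_1=1$ such that $\|R_gf_n-f_n\|_1\to0$ for each $g\in B$. Then the closed subgroup generated by $B$ is amenable and contained in $\ker\Delta_G$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Form the functions $f_F$ using one vertex of $X$ from each orbit that meets $X$, and set $f_n=f_{F_n}/|F_n\cap G\cdot X|$. Let $g\in B_X$, and choose $C\in\N$ with $d(x,g\cdot x)\le C$ on $X$. If $k\ge2$ bounds the degree then balls of radius $r$ have at most $2k^r$ vertices. Lemmas~\ref{lem:sep} and~\ref{lem:transfer} therefore give
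\[
\|R_gf_n-f_n\|_1\le2\big(1+\Delta_G(g)^{-1}\big)k^{\lfloor C/2\rfloor}\frac{|\partial F_n|}{|F_n\cap G\cdot X|}\to0,
\]
and Lemma~\ref{lem:mean} applies with $B=B_X$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sep}]
A path of length at most $C$ from $y\in F$ to $y'\notin F$ has consecutive vertices $z\in F$ and $z'\notin F$. Then $z'\in\partial F$ and $d(y,z')+d(z',y')\le C$. Also $z,z'\in E$ and $d(y,z)+d(z',y')\le C-1$. In each sum, consider the smaller term.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Let $x\in X$ and $u\in G$. The vertices $u\cdot x$ and $ug\cdot x$ are at distance at most $C$, so if exactly one of them lies in $F$ then one of them lies in $Z$. Summing over $x$ gives $|R_gf_F-f_F|\le f_Z+R_gf_Z$ pointwise. Now integrate, using $\|f_Z\|_1\le|Z|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mean}]
Let $H$ be the closed subgroup generated by $B$. For $g\in B$ we have $|\Delta_G(g)^{-1}-1|\le\|R_gf_n-f_n\|_1\to0$, so $H\subseteq\ker\Delta_G$. Taking limits along a free ultrafilter, define a mean on the bounded continuous functions on $G$ by
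\[
M(\phi)=\lim_n\int_Gf_n(u)\phi(u^{-1})\,d\mu(u).
\]
The substitution $u=vg$ shows that $M$ is invariant under left translation by each $g\in B$.

We transfer $M$ to $H$ in the usual way. Let $K\le G$ be compact and open, and write $G=\bigsqcup_iHg_iK$. For $g\in Hg_iK$ put $E_g=H\cap gKg_i^{-1}$. This is a non-empty compact open subset of $H$, and $E_{hgk}=hE_g$ for $h\in H$ and $k\in K$. For a bounded continuous function $\phi$ on $H$, let $T\phi(g)$ be the average of $\phi$ over $E_g$ with respect to a left Haar measure of $H$. Then $T\phi$ is bounded and locally constant, and $T$ commutes with left translation by $H$. So $M\circ T$ is a $B$-invariant mean.

Restrict this mean to those $\phi$ whose left translates depend norm-continuously on the translating element. Its stabiliser is then a closed subgroup containing $B$, and so equals $H$. The existence of an invariant mean on this space is one of the standard equivalent definitions of amenability; see \cite[Appendix G]{BHV} and \cite{emerson-greenleaf}.
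\end{proof}

\section{The quotient graph}\label{sec:quotient}

The following proposition needs neither a Lipschitz condition nor a bound on the degree.

\begin{prop}\label{prop:quotient}
Suppose $G$ is a unimodular locally compact group acting properly on a graph $\Gamma$. Then $\h(\Gamma)\ge\h(G\backslash\Gamma)$, with equality if $G$ is amenable.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be a set meeting every orbit such that $B_X$ is dense. If $\Gamma$ is amenable then Theorem~\ref{thm:local} applies to $X$, so $G$ is amenable and unimodular. For such $G$, Proposition~\ref{prop:quotient} says that $\Gamma$ is amenable exactly when $G\backslash\Gamma$ is.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quotient}]
Let $F\subseteq\Gamma$ be finite. By \eqref{eq:pullback} and unimodularity, $\mu(G_{x\to F})$ depends only on the orbit $a$ of $x$. Denoting it by $\phi_F(a)$, we have
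\[
|F|=\sum_a\vol(a)\phi_F(a)=\int_0^\infty\vol(\{\phi_F>r\})\,dr.
\]
If $d(x,y)\le1$ then $G_{x\to F}\subseteq G_{y\to[F]_1}$. Hence $\{\phi_{[F]_1}>r\}$ contains the $1$-neighbourhood of $\{\phi_F>r\}$ in $G\backslash\Gamma$. Integrating over $r$ gives $|[F]_1|\ge(1+\h(G\backslash\Gamma))|F|$, which is the required inequality.

Now suppose that $G$ is amenable, and hence geometrically amenable. Let $A$ be a non-empty finite set of orbits, and choose a vertex $x_b$ in each orbit $b\in[A]_1$. Let $K$ be the union of the compact sets $G_{x_b\to[x_a]_1}$ over $a\in A$ and $b\in[A]_1$. Given $\eps>0$, choose a compact set $U$ of positive measure with $\mu(UK)\le(1+\eps)\mu(U)$, and let $F$ be the finite set $\bigcup_{a\in A}U\cdot x_a$.

For $a\in A$ we have $U\subseteq G_{x_a\to F}$, so $|F|\ge\mu(U)\vol(A)$. The set $[F]_1$ meets only orbits $b\in[A]_1$. If $g\cdot x_b\in[F]_1$, then $u^{-1}g\cdot x_b\in[x_a]_1$ for some $u\in U$ and $a\in A$, so $g\in UK$. Thus $|[F]_1|\le\mu(UK)\vol([A]_1)$, and
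\[
\frac{|[F]_1|}{|F|}\le(1+\eps)\frac{\vol([A]_1)}{\vol(A)}.\qedhere
\]
\end{proof}

\section{Dependence on the degree}\label{sec:degree}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
By van Dantzig's theorem $G$ has a compact open subgroup. Since $G$ is not geometrically amenable, Lemma~\ref{lem:mean} provides $\kappa>0$ such that $\sup_{s\in S}\|R_sf-f\|_1\ge\kappa\|f\|_1$ for all non-negative $f\in L^1(G)$. Given a $C$-Lipschitz action, let $X$ consist of one vertex from each orbit that is moved at most $C$ by $S$. By Lemma~\ref{lem:transfer}, every $C$-separator $Z$ for a finite set $F$ satisfies
\begin{equation}\label{eq:sep.large}
|Z|\ge\frac{\kappa}{1+\Delta_S}|F|.
\end{equation}
The separators of Lemma~\ref{lem:sep} have size at most $2k^{\lfloor C/2\rfloor}|\partial F|$ and $4k^{\lfloor(C-1)/2\rfloor}|\partial_eF|$ respectively, which gives both lower bounds. If $C=1$ then $\partial F$ is itself a separator, and if $C\le2$ then so is $E$. In these cases \eqref{eq:sep.large} gives $\h(\Gamma)>0$ and $\he(\Gamma)>0$ respectively, with no bound on the degree.

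For the examples, take $\Lambda\in\GG(G)$ with a vertex $o$ such that $d(o,s\cdot o)\le1$ for all $s\in S$. This can be arranged by adding finitely many orbits of edges to any member of $\GG(G)$. Let $d_0$ be the degree of $\Lambda$, and let $T$ be the rooted $q$-ary tree of depth $j\ge0$, with root $\rho$. Form $\Gamma_{j,q}$ by attaching a copy $\{v\}\times T$ of $T$ to each vertex $v=(v,\rho)$ of $\Lambda$. The group $G$ acts properly through the first coordinate, the action is $(2j+1)$-Lipschitz, and the degree is at most $d_0+q+1$. The set $\{o\}\times T$ shows that $\he(\Gamma_{j,q})\le d_0q^{-j}$. Taking $j=\lfloor(C-1)/2\rfloor$ and $q$ comparable to $k$ shows that the second bound is sharp.

For $j\ge1$, form $\Gamma'_{j,q}$ from $\Gamma_{j,q}$ by joining $(v,w)$ to $(v',\rho)$ whenever $w$ is a child of $\rho$ and $v'$ is a neighbour of $v$. The action is now $2j$-Lipschitz, and the degree is at most $(d_0+1)(q+1)$. The set $\{o\}\times(T\setminus\{\rho\})$ shows that $\h(\Gamma'_{j,q})\le(d_0+1)q^{-j}$. Taking $j=\lfloor C/2\rfloor$ shows that the first bound is sharp for $C\ge2$. For $C=1$ we may use $\Lambda$ itself.

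Finally, $\bigsqcup_q\Gamma'_{1,q}$ is amenable with a $2$-Lipschitz action, and $\bigsqcup_q\Gamma_{1,q}$ is edge-amenable with a $3$-Lipschitz action. Both can be made connected by joining the copies of each $(v,\rho)$ for consecutive values of $q$.
\end{proof}

\section{Connected orbits and the modular homomorphism}\label{sec:modular}

We begin with the pigeonhole argument from the proof of \cite[Theorem 6.5]{tt}.

\begin{lemma}\label{lem:orbits}
Suppose $G$ acts properly on $\Gamma$ with connected orbits, and let $\Gamma_a$ be the subgraph induced by the orbit $a$. Then $\h(\Gamma)\ge\inf_a\h(\Gamma_a)$ and $\he(\Gamma)\ge\inf_a\he(\Gamma_a)$, with equality if $\Gamma$ is the disjoint union of the graphs $\Gamma_a$.
\end{lemma}
\begin{proof}
The vertex boundaries of the sets $F\cap a$ in the graphs $\Gamma_a$ are disjoint subsets of $\partial F$, and the same holds for edge boundaries. This gives the inequalities. For equality, consider sets contained in a single orbit.
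\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unimod}]
By Lemma~\ref{lem:orbits} we may assume that $\Gamma$ is connected and the action is transitive. We then use a familiar count of oriented edges; compare \cite[Proposition 8.14]{ly-per}. Since $\mu(G_{g\cdot x})=\Delta_G(g)^{-1}\mu(G_x)$, the function $x\mapsto\mu(G_x)$ is not constant. So there are neighbours $x,y$ with $\mu(G_x)>\mu(G_y)$. Draw an arrow from $g\cdot x$ to $g\cdot y$ for every $g\in G$. Each vertex has $p=[G_x:G_x\cap G_y]$ outgoing arrows and $q=[G_y:G_x\cap G_y]$ incoming arrows, and $p>q$. The measure of the stabiliser decreases along arrows, so no edge carries two of them.

For a finite set $F$, the number of arrows leaving $F$ exceeds the number entering it by $(p-q)|F|$. Hence $|\partial_eF|\ge|F|$. Every arrow starting in $F$ ends in $[F]_1$, so $p|F|\le q|[F]_1|$ and $|\partial F|\ge|F|/q$. If the degree is at most $k$ then $2q+1\le p+q\le k$, which gives the second bound.

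For the last assertion, note that joining all pairs of vertices at distance at most $C$ in an amenable graph of bounded degree produces another such graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fol}]
Adding the identity to $S$ changes none of the quantities involved, so assume that $1\in S$. Let $\nu(A)=\mu(A^{-1})$, so that $d\nu=\Delta_G^{-1}\,d\mu$. Then
\[
1+\Fol_SG=\inf_U\frac{\nu(US)}{\nu(U)},\qquad\qquad1+\Fol^*_SG=\inf_U\frac{\mu(US)}{\mu(U)}.
\]
Since $\mu(US)\ge\mu(Us)=\Delta_G(s)\mu(U)$ for $s\in S$, we have $1+\Fol_S^*G\ge\Delta_S$.

Given a compact set $U$, let $U_r=\{u\in U:\Delta_G(u)\ge r\}$. This set is compact, and $U_rS\subseteq\{v\in US:\Delta_S\Delta_G(v)\ge r\}$. Therefore
\[
(1+\Fol_SG)\,\mu(U)=(1+\Fol_SG)\int_0^\infty\nu(U_r)\,dr\le\int_0^\infty\nu(U_rS)\,dr\le\Delta_S\,\mu(US).
\]
This proves $1+\Fol_SG\le\Delta_S(1+\Fol^*_SG)$. Exchanging $\mu$ with $\nu$, and $\Delta_G$ with $\Delta_G^{-1}$, proves the remaining inequality. The criterion for $\Fol^*G=0$ follows at once.

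If $G$ is amenable then $\Fol_SG=0$, so $1+\Fol^*_SG=\Delta_S$ for every $S$. Suppose that $G$ is also non-unimodular, and let $\lambda=\inf\{\Delta_G(g):\Delta_G(g)>1\}$. Clearly $\Delta_S\ge\lambda$ for every $S$. The group $\Delta_G(G)$ is either $\lambda^\Z$ or dense, so for $\lambda'>\lambda$ the open symmetric set $\{g:1/\lambda'<\Delta_G(g)<\lambda'\}$ generates $G$. As $G$ is compactly generated, this set contains a compact symmetric generating set. Thus $\inf_S\Delta_S=\lambda$.
\end{proof}

\section{A family of two-generator groups}\label{sec:groups}

Our counterexamples resemble the lamplighter group $\Z\wr\Z$, except that two lamps generate a nilpotent group or a free group according to the distance between them. The construction is a diagonal product, in the spirit of Brieussel and Zheng \cite{bz}. The idea of hiding a free subgroup by changing the generating set of a wreath product appears, for example, in work of Bartholdi and Erschler \cite{be}. What we need in addition is control of \emph{every} generating set.

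Let $\F_2$ be the free group on $x,y$, with lower central series $(\gamma_r)_{r\ge1}$. Recall that $\bigcap_r\gamma_r=\{1\}$, and that $\gamma_r/\gamma_{r+1}$ is free abelian on the basic commutators of weight $r$ \cite[Chapter 5]{mks}. Given $P\subseteq\N$, define for each $u\in\N$
\[
Q_u=\begin{cases}\F_2/\gamma_{u+1}&\text{if }u\in P,\\ \F_2&\text{if }u\notin P.\end{cases}
\]
Let $\F$ be the free group on $(a_i)_{i\in\Z}$. For $i<j$ let $\theta_{ij}:\F\to Q_{j-i}$ send $a_i$ to $x$, $a_j$ to $y$, and all other generators to $1$. Set
\[
N=\F\Big/\bigcap_{i<j}\ker\theta_{ij},\qquad\qquad H(P)=N\rtimes\langle t\rangle,\quad\text{where }ta_it^{-1}=a_{i+1}.
\]
The discrete group $H=H(P)$ is generated by $a_0$ and $t$. It is torsion-free, because $N$ embeds in a product of the torsion-free groups $Q_u$. Consequently $\GG(H)$ consists of the Cayley graphs of $H$. Let $\pi:H\to\Z$ be the homomorphism with kernel $N$ and $\pi(t)=1$.

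\begin{lemma}\label{lem:free}
Suppose $S$ generates $H(P)$. Then there exist a commutator $b$ of two elements of $S$ and an integer $D\ge0$ with the following property. If $g\in H(P)$ and $\pi(g)\ge1$, then every relation satisfied by the pair $(b,gbg^{-1})$ is satisfied by the pair $(x,y)$ in $Q_{D+\pi(g)}$. In particular, if $D+\pi(g)\notin P$ then $b$ and $gbg^{-1}$ freely generate a free group.
\end{lemma}
\begin{proof}
The exponent sum $e_i$ of $a_i$ is well defined on $N$, since it can be read off from $\theta_{i,i+1}$. The maps $e_i$ and $\pi$ together give a surjection $H(P)\to\Z\wr\Z$. As $\Z\wr\Z$ is not abelian, some commutator $b\in N$ of two elements of $S$ has non-trivial image. Let $i$ and $i+D$ be the least and greatest indices $l$ with $e_l(b)\ne0$.

Put $b'=gbg^{-1}$ and $j=i+D+\pi(g)$. Since $e_l(b')=e_{l-\pi(g)}(b)$, we have $e_j(b)=e_i(b')=0$, while $\xi=e_i(b)$ and $\eta=e_j(b')$ are non-zero. So $\theta_{ij}(b)\equiv x^\xi$ and $\theta_{ij}(b')\equiv y^\eta$ modulo commutators. Consider the endomorphism of $Q_{j-i}$ sending $x$ to $\theta_{ij}(b)$ and $y$ to $\theta_{ij}(b')$. On each non-trivial quotient of the lower central series it multiplies every basic commutator by a non-zero integer of the form $\xi^r\eta^{r'}$. It is therefore injective, and the lemma follows.
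\end{proof}

\begin{prop}\label{prop:limits}
If $P$ contains no infinite arithmetic progression then no graph in $\overline{\GG(H(P))}$ is amenable.
\end{prop}
\begin{proof}
Suppose that the Cayley graphs of $H(P)$ with respect to symmetric generating sets $S_n$ converge to $\Gamma$. We may assume that the $S_n$ all have the same size $k$, and regard them as $k$-tuples. After passing to a subsequence, each word in $k$ letters is either trivial at $S_n$ for all large $n$, or non-trivial at $S_n$ for all large $n$. The words of the first kind are the relations of a $k$-generator group $H_\infty$ having $\Gamma$ as a Cayley graph.

Let $b_n$ and $D_n$ be given by Lemma~\ref{lem:free} applied to $S_n$. Passing to a further subsequence, there are fixed words $b$ and $g$ with $b_n=b(S_n)$ and $\tau_n:=\pi(g(S_n))\ge1$. We may also assume that either $D_n+\tau_n\to\infty$ or the pair $(D_n,\tau_n)$ is constant. In the second case the hypothesis on $P$ allows us to replace $g$ by a positive power so that $D_n+\tau_n\notin P$. In both cases, every non-trivial element of $\F_2$ is non-trivial in $Q_{D_n+\tau_n}$ for all large $n$. By Lemma~\ref{lem:free}, the elements $b$ and $gbg^{-1}$ freely generate a free subgroup of $H_\infty$. Hence $\Gamma$ is not amenable.
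\end{proof}

We will take $P$ to be a union of widely separated images of boxes $I^m_r=[-r,r]^m\cap\Z^m$, provided by the next lemma. Throughout, $\alpha$ denotes the irrational number $\log2/\log3$.

\begin{lemma}\label{lem:arith}
Given integers $m\ge2$, $L\ge1$ and $M\ge0$, there is a surjective homomorphism $\sigma:\Z^m\to\Z$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{a1} $|\sigma(v)|>M$ for every non-zero $v\in I^m_{8L}$;
\item\label{a2} every subset of $\sigma(I^m_{4L})$ that generates $\Z$ has at least $m$ elements;
\item\label{a3} every odd $u\in\sigma(I^m_{4L})$ satisfies $\dist(\alpha u,\Z)\ge\frac14$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $(m-1)$-tuple of vectors in $I^m_{4L}$, choose a primitive vector $w\in\Z^m$ orthogonal to all of them. Assign distinct odd primes $p_w$ to the finitely many vectors chosen. Now pick positive odd integers $z_1,\ldots,z_m$ in turn so that
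\[
z_i\equiv w_i\pmod{p_w}\ \text{ for all }w,\qquad z_i>M+8L\sum_{j<i}z_j,\qquad\dist\big(\alpha z_i,\tfrac12+\Z\big)\le\frac1{16Lm},
\]
and so that $z_2\equiv1$ modulo each prime factor of $z_1$ that is not one of the $p_w$. The congruences on each $z_i$ are compatible by the Chinese remainder theorem. The other conditions can then be met because $\alpha$ is irrational. Set $\sigma(v)=\sum_iv_iz_i$.

No $p_w$ divides all the $z_i$, since $w$ is primitive, and no other prime divides both $z_1$ and $z_2$. So $\sigma$ is surjective. Property~\ref{a1} follows by considering the last non-zero coordinate of $v$. Any $m-1$ vectors in $I^m_{4L}$ are orthogonal to some $w$, so their images are all divisible by $p_w$, which gives~\ref{a2}. Finally, if $v\in I^m_{4L}$ and $\sigma(v)$ is odd then $\sum_iv_i$ is odd. Hence $\alpha\sigma(v)$ lies within $\frac14$ of $\frac12+\Z$, which gives~\ref{a3}.
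\end{proof}

For the rest of this section fix sequences of integers $m_n\ge2$ and $L_n\ge1$. Define $\sigma_n$ and $P_n$ recursively as follows. Apply Lemma~\ref{lem:arith} with $m=m_n$, $L=L_n$ and $M=2\max P_{n-1}$ (with $M=0$ if $n=1$) to obtain $\sigma_n$, and put $P_n=\sigma_n(I^{m_n}_{2L_n})\cap\N$. Let $P=\bigcup_nP_n$ and $H=H(P)$. We call $H$ the group with \emph{parameters} $(m_n,L_n)$. Since $\min P_{n+1}>2\max P_n$,
\begin{equation}\label{eq:lacunary}
\text{if $u,u'\in P$ and $u\le u'\le2u$, then $u$ and $u'$ lie in the same $P_n$.}
\end{equation}
The sets $P_n$ are finite, so $P$ contains no infinite arithmetic progression.

Each $n$ gives rise to a Cayley graph of $H$ in which subsets of a box can be imitated.

\begin{prop}\label{prop:upper}
For each $n$ there is a Cayley graph $\Gamma_n$ of $H$, of degree $2m_n+2$, such that every non-empty $W\subseteq I^{m_n}_{L_n}$ satisfies
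\[
\h(\Gamma_n)\le\frac{|\partial W|}{|W|},\qquad\qquad\he(\Gamma_n)\le\frac{|\partial_eW|}{|W|},
\]
where the boundaries are taken in the standard Cayley graph of $\Z^{m_n}$. In particular $\he(\Gamma_n)\le m_n/L_n$.
\end{prop}
\begin{proof}
Let $z_1,\ldots,z_{m_n}$ be the images under $\sigma_n$ of the standard basis. Let $\Gamma_n$ be the Cayley graph with respect to $a_0^{\pm1}$ and the elements $t^{\pm z_l}$, which generate $H$ since $\sigma_n$ is surjective. The map $\sigma_n$ is injective on $W$, and any two distinct elements of $J=\sigma_n(W)$ differ by an element of $P$. So the images of $N_J=\langle a_i:i\in J\rangle$ under the maps $\theta_{ij}$ are nilpotent of bounded class. Hence $N_J$ is nilpotent, and in particular amenable.

Given $\eps>0$, choose a non-empty finite set $\Phi\subseteq N_J$ with $|\Phi a_i^{\pm1}\setminus\Phi|\le\eps|\Phi|$ for all $i\in J$. Let $F=\{\phi t^i:\phi\in\Phi,\ i\in J\}$, so that $|F|=|\Phi||W|$. Since $\phi t^ia_0=\phi a_it^i$, at most $2\eps|F|$ edges labelled $a_0^{\pm1}$ leave $F$. At most $|\Phi||\partial_eW|$ other edges leave $F$, and these end in at most $|\Phi||\partial W|$ vertices. Now let $\eps\to0$. For the last assertion take $W$ to be the whole box.
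\end{proof}

Conversely, every generating set with an almost invariant function comes from one of the boxes. For a non-zero, finitely supported $f:H\to[0,\infty)$, write
\[
\delta_f(g)=\frac{\|R_gf-f\|_1}{\|f\|_1}.
\]
This satisfies $\delta_f(g^{-1})=\delta_f(g)$ and $\delta_f(gg')\le\delta_f(g)+\delta_f(g')$.

\begin{prop}\label{prop:lower}
Suppose $S$ is a finite symmetric generating set for $H$, and that $\delta_f(s)\le\frac1{10}$ for all $s\in S$. Then for some $n$ we have $\pi(S)\subseteq\sigma_n(I^{m_n}_{4L_n})$, and at least $m_n$ elements $s\in S$ satisfy $\delta_f(s)\ge1/(10L_n)$.
\end{prop}
\begin{proof}
Write $\delta=\delta_f$. If $p,q\in H$ freely generate a free group then $\delta(p)+\delta(q)\ge2$. Indeed, for a finite set $F$ the edges $\{v,vp\}$ and $\{v,vq\}$ inside $F$ form a forest, so there are at most $|F|$ of them. This gives $|Fp^{-1}\vartriangle F|+|Fq^{-1}\vartriangle F|\ge2|F|$, and we integrate over the level sets $F=\{f>r\}$.

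Take $b$ and $D$ from Lemma~\ref{lem:free}, and note that $\delta(b)\le\frac4{10}$. Since $\delta(b)+\delta(gbg^{-1})\le2\delta(b)+2\delta(g)$, that lemma shows that
\begin{equation}\label{eq:inP}
\pi(g)\ge1\ \text{ and }\ \delta(g)<\tfrac6{10}\quad\implies\quad D+\pi(g)\in P.
\end{equation}
Let $s_*\in S$ maximise $\pi$, and put $u_0=D+\pi(s_*)$. By \eqref{eq:inP}, $u_0\in P_n$ for some $n$. We drop the index $n$ from $\sigma_n$, $m_n$ and $L_n$.

Let $s\in S$ have $\tau=\pi(s)\ge1$, and let $r\ge1$ be an integer with $r\delta(s)<\frac12$. Applying \eqref{eq:inP} to $s_*s^j$ shows that $u_j=u_0+j\tau\in P$ for $0\le j\le r$. Since $\tau\le u_0$ we have $u_j\le u_{j+1}\le2u_j$, so all these numbers lie in $P_n$ by \eqref{eq:lacunary}. Write $u_j=\sigma(v_j)$ with $v_j\in I^m_{2L}$, and put $v=v_1-v_0$. Then $v$ is a non-zero element of $I^m_{4L}$ with $\sigma(v)=\tau$. Each vector $v_{j+1}-v_j-v$ lies in $I^m_{8L}\cap\ker\sigma$, and so vanishes by Lemma~\ref{lem:arith}\ref{a1}. Thus $v_r-v_0=rv$, which forces $r\le4L$.

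The choice $r=1$ is always allowed, so $\tau\in\sigma(I^m_{4L})$. The choice $r=4L+1$ is never allowed, so $\delta(s)\ge1/(8L+2)\ge1/(10L)$. Finally, the positive elements of $\pi(S)$ generate $\Z$, so by Lemma~\ref{lem:arith}\ref{a2} there are at least $m$ of them.
\end{proof}

\section{The space of $G$-transitive graphs}\label{sec:chain}

In this section we prove Theorem~\ref{thm:chain}, starting with the implications.

The implication \eqref{c1}$\implies$\eqref{c2} follows from Theorem~\ref{thm:main}. For \eqref{c2}$\implies$\eqref{c3}, note that the degrees in a convergent sequence are eventually constant, and that $\h$ is upper semicontinuous \cite[Theorem 1.13]{tt}. The implication \eqref{c3}$\implies$\eqref{c4} holds because $\he\le k\,\h$ in degree at most $k$. If \eqref{c4} holds then $G$ is unimodular by Theorem~\ref{thm:unimod}, and $\Fol^*G=\h_G\le\he_G=0$. Since $\Fol G=\Fol^*G$ for unimodular $G$, this gives both \eqref{c4}$\implies$\eqref{c5} and \eqref{c5}$\implies$\eqref{c6}. Finally, if \eqref{c6} holds then Theorem~\ref{thm:fol} shows that $\Fol G=0$ and $\inf_S\Delta_S=1$. So $\Delta_G(G)$ is not infinite cyclic and discrete, and \eqref{c7} holds.

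Next we recall the two known separations. The non-amenable group $\F_2\wr\Z$ satisfies \eqref{c2}. Indeed, its Cayley graphs with respect to $\{t,x,t^nyt^{-n}\}^{\pm1}$, where $t$ generates $\Z$, converge to a Cayley graph of $\Z^2\wr\Z$; see \cite[\S2]{be}. The group $(\Q_2\rtimes\Z)\times(\Q_3\rtimes\Z)$ satisfies \eqref{c6} but not \eqref{c5}, by \cite[Theorem 1.7]{tt} or by Theorem~\ref{thm:fol}.

The following two propositions supply the remaining four separations.

\begin{prop}\label{prop:discrete}
Let $H$ be the group with parameters $(m_n,L_n)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{da} If $m_n=2$ and $L_n=n$, then $\h_{H,6}=0$ but $\overline{\GG(H)}$ contains no amenable graph.
\item\label{db} If $m_n=n+1$ and $L_n=m_n^2$, then $\he_H=0$ but $\h_{H,k}\ge1/(20k^2)$ for every $k$.
\item\label{dc} If $m_n=L_n=n+1$, then $\Fol H=0$ but $\he_H\ge1/20$.
\end{enumerate}
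\end{prop}
\begin{proof}
Part~\ref{da} and the first assertion of~\ref{db} follow from Propositions~\ref{prop:limits} and~\ref{prop:upper}.

For the lower bounds, let $F$ be a non-empty finite set in the Cayley graph of $H$ with respect to a symmetric set $S$ not containing the identity. We may assume that $|\partial F|\le|F|/20$, since otherwise both bounds hold for $F$. With $f=1_F$ we have
\[
\delta_f(s)=\frac{2|Fs\setminus F|}{|F|}\le\frac{2|\partial F|}{|F|}\le\frac1{10},\qquad\qquad\frac{|\partial_eF|}{|F|}=\frac12\sum_{s\in S}\delta_f(s).
\]
Proposition~\ref{prop:lower} therefore provides $n$ such that
\[
|S|\ge m_n,\qquad\qquad\frac{|\partial F|}{|F|}\ge\frac1{20L_n},\qquad\qquad\frac{|\partial_eF|}{|F|}\ge\frac{m_n}{20L_n}.
\]
The first two inequalities give the lower bound in~\ref{db}, and the third gives the one in~\ref{dc}.

It remains to show that $\Fol H=0$ in~\ref{dc}. By Proposition~\ref{prop:upper} it suffices to find $W\subseteq I^m_m$ with $|\partial W|/|W|\to0$ as $m\to\infty$. Let $\eps=m^{-1/2}$, let $\psi(v)=e^{-\eps\|v\|_1}$ for $v\in\Z^m$, and let $\Sigma=\sum_{v\in\Z^m}\psi(v)$. Put $W_r=\{v\in I^m_m:\psi(v)>r\}$. The vectors for which a given coordinate exceeds $m$ in absolute value contribute at most $e^{-\eps m}\Sigma$ to $\Sigma$. Moreover $[W_r]_1\subseteq\{v:e^\eps\psi(v)>r\}$. Hence
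\[
\int_0^\infty|W_r|\,dr\ge\big(1-me^{-\sqrt m}\big)\Sigma,\qquad\qquad\int_0^\infty|[W_r]_1|\,dr\le e^\eps\Sigma.
\]
For large $m$, some non-empty $W_r$ therefore satisfies $|[W_r]_1|/|W_r|\le e^\eps/(1-me^{-\sqrt m})$, and this bound tends to $1$.
\end{proof}

\begin{prop}\label{prop:dense}
Let $H$ be the group from Proposition~\ref{prop:discrete}\ref{da}, and let
\[
G=(\Q_2\times\Q_3)\rtimes(H\times\Z),
\]
where $(h,l)$ acts by multiplication by $(2^{\pi(h)},3^l)$. Then $G$ is compactly generated and totally disconnected, $\Delta_G$ has dense image, and $\Fol G=0$, but $\Fol^*G\ge1/40$.
\end{prop}
\begin{proof}
Write $g\mapsto\bar g$ for the projection $G\to H$, and $A$ for its kernel, which is open and solvable. If $g$ projects to $(h,l)\in H\times\Z$, then conjugating $\Z_2\times\Z_3$ by $g^{-1}$ shows that $\Delta_G(g)=2^{\pi(h)}3^l$. So $\Delta_G$ has dense image. Let $T\subseteq A$ consist of $\Z_2\times\Z_3$ and the two generators of the factor $\Z$. Then $T\cup S_H$ is a compact symmetric generating set for $G$ whenever $S_H$ is a finite symmetric generating set for $H$.

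Let $\eps>0$. Since $\Fol H=0$, we may choose $S_H$ and a non-empty finite set $F\subseteq H$ with $|S_HF\setminus F|\le\eps|F|$. The set $T'=\bigcup_{h\in F}h^{-1}Th$ is a compact subset of the amenable group $A$. So there is a compact set $V\subseteq A$ of positive measure with $\mu(T'V\setminus V)\le\eps\mu(V)$. The set $U=FV$ has measure $|F|\mu(V)$, and
\[
(T\cup S_H)U\setminus U\subseteq F(T'V\setminus V)\cup(S_HF\setminus F)V.
\]
The right-hand side has measure at most $2\eps\mu(U)$. Hence $\Fol G=0$.

Now let $\eps=1/40$. Suppose that a compact symmetric generating set $S$ and a compact set $U$ of positive measure satisfy $\mu(US\setminus U)\le\eps\mu(U)$. For each $s\in S$ we then have $\Delta_G(s^{\pm1})\le1+\eps$, so $|\Delta_G(s)-1|\le\eps$ and
\[
\mu(U\vartriangle Us)=2\mu(Us\setminus U)+(1-\Delta_G(s))\mu(U)\le3\eps\mu(U).
\]
Define $f(h)=\mu(U\cap Ah)$ for $h\in H$. This function is finitely supported, and $\|f\|_1=\mu(U)$. Since $\mu(Us\cap Ah\bar s)=\Delta_G(s)f(h)$, we have
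\[
\sum_{h\in H}|f(h\bar s)-\Delta_G(s)f(h)|\le\mu(U\vartriangle Us).
\]
It follows that $\delta_f(\bar s)\le4\eps=\frac1{10}$ for all $s\in S$.

The image $\bar S$ is a finite symmetric generating set for $H$, so Proposition~\ref{prop:lower} gives $\pi(\bar S)\subseteq\sigma_n(I^{m_n}_{4L_n})$ for some $n$. As $\pi(\bar S)$ generates $\Z$, some $s\in S$ has $\pi(\bar s)$ odd. By Lemma~\ref{lem:arith}\ref{a3},
\[
|\log\Delta_G(s)|\ge\dist(\alpha\pi(\bar s),\Z)\log3\ge\tfrac14\log3>\log(1+\eps).
\]
This contradicts $\Delta_G(s^{\pm1})\le1+\eps$, and so $\Fol^*G\ge1/40$.
\end{proof}

\end{document}
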